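# Sharp dimension bounds for asymptotic cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dydak and Higes proved that $\dim Y\le\dim_{AN}Y\le\operatorname{asdim}_{AN}X$ for every asymptotic cone $Y$ of a metric space $X$. We replace the right-hand side by a smaller invariant, which is the optimal uniform bound, and compute it for coarse median spaces and for doubling spaces. For cones of coarse median spaces of finite rank, both dimensions equal the median rank. In particular, for mapping class groups both equal $3g-3+p$. The main step is that every median metric space of rank $n$ has Assouad–Nagata dimension at most $n$. We also construct a finitely generated group of infinite asymptotic dimension whose cones all have Assouad–Nagata dimension at most $2$. This answers a question of Dydak and Higes.

## 1. Introduction

An *$r$-path* in a metric space $Z$ is a finite sequence of points with consecutive distances at most $r$. An *$(n,r,R)$-colouring* of $Z$ is a map $Z\to\{0,\dots,n\}$ such that the endpoints of every monochromatic $r$-path are at distance at most $R$. We use the following standard forms of the definitions (see [DH, §2] and [LS]).

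- $\dim_{AN}Z\le n$, *with constant $C$*, if $Z$ has an $(n,r,Cr)$-colouring for every $r>0$.
- $\operatorname{asdim}_{AN}Z\le n$ if this holds for some $C$ and all large $r$.
- $\operatorname{asdim}Z\le n$ if for every $r$ there is an $(n,r,R)$-colouring for some $R$.

Covering dimension is denoted by $\dim$. A *cone* of $X$ is an ultralimit $\lim_\omega(X,d/\lambda_i,x_i)$ with $\lim_\omega\lambda_i=\infty$ and arbitrary base points.

### Previous results

Improving a result of Dranishnikov and Smith, Dydak and Higes [DH, Corollary 4.3] proved that every cone $Y$ of $X$ satisfies
$$\dim Y\le\dim_{AN}Y\le\operatorname{asdim}_{AN}X.\tag{1}$$
To my knowledge this is still the best general bound. They asked whether a finitely generated group can have cones of bounded Assouad–Nagata dimension while its own $\operatorname{asdim}_{AN}$ is infinite [DH, Question 4.4]. Higes [Hi] gave metric spaces with this behaviour, but his metrics are not quasi-isometric to word metrics.

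Behrstock and Minsky [BM] showed that the maximal dimension of a *locally compact* subset of a cone of a mapping class group is $3g-3+p$; see also [BDS]. Bowditch [B1] bounded the dimension of locally compact subsets by the rank for cones of all coarse median spaces. Hume [Hu] proved that mapping class groups have finite Assouad–Nagata dimension.

Wright [W] proved that an $n$-dimensional CAT(0) cube complex has asymptotic dimension at most $n$. His iteration does not give linear control. Lang, Stadler and Urech [LSU] observed that an argument of Arzhantseva, Niblo, Wright and Zhang [ANWZ] gives finite $\operatorname{asdim}_{AN}$ for these complexes. That argument does not give the bound $n$.

### New results

**Definition.** The *finitary dimension* $\operatorname{fdim}X$ is the least $n$ for which there is a constant $C$ with the following property. For every $N$ there is $r_N$ such that, for all $r\ge r_N$, every subset of $X$ with at most $N$ points has an $(n,r,Cr)$-colouring. If there is no such $n$, then $\operatorname{fdim}X=\infty$.

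**Theorem A.** *Every cone $Y$ of a metric space $X$ satisfies*
$$\dim Y\le\dim_{AN}Y\le\operatorname{fdim}X\le\operatorname{asdim}_{AN}X.$$
*Moreover, $\operatorname{fdim}X$ is the least $n$ such that all cones of $X$ have $\dim_{AN}\le n$ with a common constant.*

Theorem A is a compactness argument. The main work lies in computing the new bound, which starts with a sharp linear version of Wright's theorem.

**Theorem B.** *Every median metric space of rank at most $n$ has $\dim_{AN}\le n$, with a constant depending only on $n$. In particular, every $n$-dimensional CAT(0) cube complex has Assouad–Nagata dimension exactly $n$, in the $\ell^1$ metric or the CAT(0) metric.*

**Theorem C.** *Let $X$ be a geodesic coarse median space of rank at most $n$. Every cone $Y$ of $X$, with its limit median, satisfies*
$$\dim Y=\dim_{AN}Y=\operatorname{rank}Y\le n,$$
*and $\operatorname{fdim}X=\max_Y\operatorname{rank}Y$.*

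*In particular, let $X$ be the mapping class group of the orientable surface of genus $g$ with $p$ punctures, where $3g-3+p\ge2$. Then every cone $Y$ satisfies*
$$\dim Y=\dim_{AN}Y=\operatorname{fdim}X=3g-3+p.$$

No estimate of $\operatorname{asdim}_{AN}X$ could give this through (1). For closed surfaces of genus $g\ge3$, the asymptotic dimension is at least the virtual cohomological dimension, which is $4g-5>3g-3$ [Dr, Ha].

For mapping class groups, [DH] records a remark of Behrstock that "locally compact" can be removed from [BM] once the cones are known to be finite-dimensional. In this special case I therefore claim novelty only for $\dim_{AN}$ and $\operatorname{fdim}$.

Call $X$ *doubling at large scales* if there is $M$ such that, for all large $r$, every ball of radius $2r$ is covered by $M$ balls of radius $r$. For such spaces (1) has a converse.

**Theorem D.** *If $X$ is doubling at large scales, then*
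$$\max_Y\dim Y=\max_Y\dim_{AN}Y=\operatorname{fdim}X=\operatorname{asdim}_{AN}X,$$
*where $Y$ ranges over the cones of $X$.*

Related equalities were known for self-similar spaces [BL] and for spaces with uniformly close tangents [LR]. Theorem D needs neither assumption.

In general the improvement in Theorem A can be infinite, even for word metrics.

**Theorem E.** *There is a finitely generated group $G$ with $\operatorname{fdim}G\le2$ and $\operatorname{asdim}G=\operatorname{asdim}_{AN}G=\infty$. All its cones have Assouad–Nagata dimension at most $2$, with a common constant.*

This answers [DH, Question 4.4] affirmatively.

## 2. Proof of Theorem A

We use two observations throughout.

**Compactness.** If every finite subset of $Z$ has an $(n,r,R)$-colouring, then so does $Z$. Indeed, the maps that restrict to such a colouring of a given finite set form a closed subset of the compact space $\{0,\dots,n\}^Z$. These closed sets have the finite intersection property. This is the de Bruijn–Erdős argument.

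**Transfer.** If a map $Z\to Z'$ changes every distance by at most $\eta$, then an $(n,r+\eta,R)$-colouring of $Z'$ pulls back to an $(n,r,R+\eta)$-colouring of $Z$.

The inequality $\dim\le\dim_{AN}$ holds for all metric spaces [LS, Theorem 2.2]. The inequality $\operatorname{fdim}\le\operatorname{asdim}_{AN}$ follows by restricting colourings.

Suppose $\operatorname{fdim}X\le n$ with constant $C$. Let $Y=\lim_\omega(X,d/\lambda_i,x_i)$ and $r>0$. Take distinct points $y^1,\dots,y^N\in Y$ with representatives $(y_i^a)$. For $\omega$-almost every $i$, we have $2r\lambda_i\ge r_N$, and the map $y^a\mapsto y_i^a$ into $(X,d/\lambda_i)$ changes distances by at most $r$. Its image has an $(n,2r,2Cr)$-colouring. By transfer and compactness, $Y$ has an $(n,r,(2C+1)r)$-colouring. So all cones have $\dim_{AN}\le n$ with constant $2C+1$.

Conversely, suppose all cones have $\dim_{AN}\le n$ with constant $C$. We claim that $2C+1$ works in the definition of $\operatorname{fdim}$. Otherwise there are $N$, scales $r_i\to\infty$, and sets $E_i$ of at most $N$ points with no $(n,r_i,(2C+1)r_i)$-colouring. Passing to an $r_i$-path component, we may assume $\operatorname{diam}E_i\le Nr_i$.

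List $E_i$ as $y_i^1,\dots,y_i^N$, allowing repetitions. These sequences define points $y^a$ of the cone $\lim_\omega(X,d/r_i,y_i^1)$. Choose one index $a$ for each point of $E_i$, and send that point to $y^a$. For $\omega$-almost every $i$, this map from $(E_i,d/r_i)$ changes distances by at most $1$. Pulling back an $(n,2,2C)$-colouring of the cone gives a contradiction. ∎

## 3. A selection lemma for posets

The following lemma is the key to Theorem B. The levels in its proof are Wright's ranks [W, §2], and (2) below is close to his estimates for them. The new ingredient is the counting function $m$. It allows us to pass to an arbitrary scale $r$ in one step, with constants independent of $r$.

In a poset, write ${\downarrow}h=\{g:g\le h\}$ and $[g,h]=\{k:g\le k\le h\}$. Put
$$a_n=5(2^n-1),\qquad b_n=2^{n+1}-1.$$

**Lemma 1.** *Let $P$ be a poset in which every ${\downarrow}h$ is finite. Suppose that no element is strictly above all members of an antichain of size $n+1$. For every integer $r\ge1$ there is $S\subseteq P$ such that:*

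1. *$|{\downarrow}s|>r$ for every $s\in S$;*
2. *if $|[g,h]|\le r$, then every chain in $S\cap[g,h]$ has at most $a_n$ elements;*
3. *if $S\cap[g,h]=\emptyset$, then every chain in $[g,h]$ has at most $b_nr$ elements.*

*Proof.* We use induction on $n$. If $n=0$, then $P$ is an antichain and $S=\emptyset$ works. Let $n\ge1$.

**Levels.** Put $U_0=P$. Let $U_{j+1}$ consist of the elements strictly above all members of some $n$-element antichain in $U_j$. Each $U_j$ is upward closed, and $U_{j+1}\subseteq U_j$. An element of $U_j$ is the top of a chain of $j+1$ elements. Hence
$$\rho(h)=\max\{j:h\in U_j\}$$
is finite and order-preserving.

Each level $L_j=\rho^{-1}(j)$ is order-convex, so intervals in $L_j$ are intervals in $P$. By construction, $L_j$ satisfies the hypothesis with $n-1$ in place of $n$. Let $S_j\subseteq L_j$ be given by induction.

We claim that
$$g,k\le h\ \text{ and }\ \rho(k)\ge\rho(g)+2\quad\Longrightarrow\quad g<k.\tag{2}$$
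Indeed, $k$ is strictly above an $n$-element antichain $A\subseteq U_{\rho(g)+1}$. Since $U_{\rho(g)+1}$ is upward closed, no $a\in A$ satisfies $a\le g$. The $n+1$ elements of $A\cup\{g\}$ are strictly below $h$, so they do not form an antichain. Thus $g<a<k$ for some $a\in A$.

**The selection.** For $j\in\mathbb Z$ define
$$N_h(j)=|\{g\le h:\rho(g)\le j\}|,\qquad m(h)=N_h(\rho(h)-2).$$
By (2),
$$m(k)=N_h(\rho(k)-2)\qquad\text{whenever }k\le h.\tag{3}$$
Let $T$ be the set of elements that are minimal in $\{k\in P:m(k)\ge jr\}$ for some integer $j\ge1$. If $t<t'$ and $t'\in T$, then $m(t)<jr\le m(t')$ for some $j$. So $\lfloor m/r\rfloor$ strictly increases along every chain in $T$. Put
$$S=T\cup\bigcup_jS_j.$$

**Property 1.** For $s\in S_j$ this holds by induction. An element $s\in T$ has at least $m(s)\ge r$ elements strictly below it.

**Property 2.** Let $g\le h$ with $|[g,h]|\le r$, and put $p=\rho(g)$. By (2), the set
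$$D=\{k\le h:\rho(k)\ge p+2\}$$
lies in $[g,h]$, so $|D|\le r$. If $s\in S_j\cap[g,h]$ with $j\ge p+2$, then ${\downarrow}s\cap L_j\subseteq D$. This contradicts property 1 for $S_j$. So among the sets $S_j$, only $S_p$ and $S_{p+1}$ can meet $[g,h]$.

Each of these two sets contributes at most $a_{n-1}$ elements to a chain in $[g,h]$. To see this, apply the induction hypothesis to the interval between the least and greatest elements it contributes.

Now let $k\in[g,h]$. By (3), either $m(k)$ is one of $N_h(p-2)$, $N_h(p-1)$, $N_h(p)$, or
$$N_h(p+1)\le m(k)\le N_h(p+1)+|D|.$$
Hence $\lfloor m/r\rfloor$ takes at most five values on $[g,h]$, and $T$ contributes at most five elements to a chain. The total is at most $2a_{n-1}+5=a_n$.

**Property 3.** Let $g\le h$ with $S\cap[g,h]=\emptyset$. Put $p=\rho(g)$ and $q=\rho(h)$. We claim that
$$N_h(q-2)-N_h(p-1)<r.$$
Otherwise there is an integer $j\ge1$ with $N_h(p-1)<jr\le m(h)$. Choose $t\le h$ minimal with $m(t)\ge jr$. Then $t\in T$. By (3), $N_h(\rho(t)-2)>N_h(p-1)$, so $\rho(t)\ge p+2$. Now (2) gives $g<t$, so $t\in S\cap[g,h]$, a contradiction.

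Thus a chain in $[g,h]$ has fewer than $r$ elements in levels at most $q-2$. By induction it has at most $b_{n-1}r$ elements in each of $L_{q-1}$ and $L_q$. The total is at most $(2b_{n-1}+1)r=b_nr$. ∎

## 4. Proof of Theorem B

We use the following standard facts about a median algebra with operation $\mu$; see [B1, §§4–6].

- A *halfspace* is a convex set with convex complement, both nonempty. The resulting partition is a *wall*. Any two distinct points are separated by a wall.
- The point $\mu(x,y,z)$ lies on the same side of each wall as the majority of $x,y,z$.
- The *rank* is the largest $n$ for which $\{0,1\}^n$ embeds as a subalgebra. It is also the largest number of pairwise crossing walls. Two walls *cross* if all four intersections of their sides are nonempty.
- Every finite set lies in a finite subalgebra. A finite median algebra is the vertex set of a CAT(0) cube complex whose dimension is its rank.

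A median algebra of rank $0$ is a point, so assume $n\ge1$.

Let $V$ be the vertex set of a CAT(0) cube complex of dimension at most $n$, with the edge-path metric $d$. For a set $S$ of hyperplanes, let $d_S(x,y)$ be the number of members of $S$ separating $x$ from $y$. The metric quotient $V_S$ of $(V,d_S)$ is again the vertex set of a CAT(0) cube complex of dimension at most $n$, with its edge-path metric [W, §1].

The next proposition says that $(V,d/r)$ is quasi-isometric to such a quotient, with constants depending only on $n$.

**Proposition 2.** *Put $\alpha=2na_n$ and $\beta=2nb_n$. For every integer $r\ge1$ there is a set $S$ of hyperplanes such that, for all $x,y\in V$,*
$$d(x,y)\le r\ \Longrightarrow\ d_S(x,y)\le\alpha,$$
*and*
$$d(x,y)\le(\beta+1)\,r\,(d_S(x,y)+1).$$

*Proof.* Fix $o\in V$. For a hyperplane $h$, let $h^+$ be its side not containing $o$. Order the hyperplanes by declaring $g\le h$ if $h^+\subseteq g^+$.

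The set $W(x)=\{h:x\in h^+\}$ is finite and downward closed. Two incomparable members $g,h$ of $W(x)$ cross. Indeed, two of the four intersections of sides contain $o$ and $x$ respectively, and the other two are nonempty by incomparability. So antichains in $W(x)$ have at most $n$ elements. Every ${\downarrow}h$ lies in some $W(x)$, so Lemma 1 applies. Let $S$ be the set it provides.

The hyperplanes separating $x$ from $y$ form the two sets $W(x)\setminus W(y)$ and $W(y)\setminus W(x)$. Both sets are order-convex. By Dilworth's theorem, each is a union of at most $n$ chains. For each of these chains, the interval between its least and greatest elements consists of hyperplanes separating $x$ from $y$.

If $d(x,y)\le r$, property 2 therefore gives $d_S(x,y)\le\alpha$. If $d_S(x,y)=0$, property 3 gives $d(x,y)\le\beta r$.

For general $x,y$, an edge geodesic has $d_S(x,y)$ edges dual to members of $S$. Removing them leaves $d_S(x,y)+1$ subpaths, each of length at most $\beta r$. This gives the second inequality. ∎

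Given positive weights $w(h)$ on the hyperplanes, let $d_w(x,y)$ be the total weight of the hyperplanes separating $x$ from $y$.

**Proposition 3.** *There is $C_n$ such that, for every finite $V$ as above and all positive weights $w$, we have $\dim_{AN}(V,d_w)\le n$ with constant $C_n$.*

*Proof.* Attach one copy of each finite CAT(0) cube complex of dimension at most $n$ to its own vertex of a ray. The result is an $n$-dimensional CAT(0) cube complex containing each of them isometrically. By Wright's theorem [W], its asymptotic dimension is at most $n$. Hence there is $R_n$ such that the vertex sets of all these finite complexes have $(n,\alpha,R_n)$-colourings.

For an integer $r\ge1$, take $S$ from Proposition 2 and pull back such a colouring of $V_S$. A monochromatic $r$-path in $V$ maps to a monochromatic $\alpha$-path. Its endpoints are therefore at distance at most $C'r$, where
$$C'=(\beta+1)(R_n+1).$$
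Since $d$ is integer-valued, $(V,d)$ has an $(n,r,C'r)$-colouring for every real $r>0$.

Given weights, choose $q$ with $qw(h)\ge1$ for all $h$. Subdivide the complex so that each hyperplane $h$ is replaced by $\lceil qw(h)\rceil$ parallel hyperplanes. The dimension is unchanged, and the new edge-path metric $d'$ satisfies $qd_w\le d'\le2qd_w$ on $V$. So $C_n=2C'$ works. ∎

*Proof of Theorem B.* Consider a finite subalgebra of a median metric space. Edges dual to the same hyperplane have the same length, and lengths add along edge geodesics. So the induced metric has the form $d_w$. Proposition 3 and compactness give the first assertion.

An $n$-dimensional CAT(0) cube complex with its $\ell^1$ metric is a median space of rank $n$. This metric is bi-Lipschitz equivalent to the CAT(0) metric. The complex contains an $n$-cube, which gives the lower bound. ∎

## 5. Proof of Theorem C

The metric of a cone need not be a median metric. Comparisons of the following kind are due to Bowditch [B2]. We include a proof to make the uniformity of the constants explicit.

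**Lemma 4.** *Let $(Y,d)$ be a geodesic space with a median algebra operation $\mu$ of rank at most $n$ that is $k$-Lipschitz in each variable. Let $V$ be a finite subalgebra. For each hyperplane $h$ of $V$, let $w(h)$ be the least $d$-length of an edge dual to $h$. Then, on $V$,*
$$k^{-1}d\le d_w\le2nk\,d.$$

*Proof.* If $\{a,b\}$ and $\{x,y\}$ are edges dual to $h$, then $\mu(x,y,\cdot)$ maps the first onto the second. So every edge dual to $h$ has length at most $kw(h)$. This gives the first inequality.

For the second, let $x=x_0,\dots,x_m=y$ be an edge geodesic in $V$. Let $\gamma$ be a unit-speed geodesic from $x$ to $y$ in $Y$. Put
$$\pi_i=\mu(x_{i-1},x_i,\cdot),\qquad f_i(t)=d(x_{i-1},\pi_i\gamma(t)).$$
Each $f_i$ is $k$-Lipschitz. Since $\pi_ix=x_{i-1}$ and $\pi_iy=x_i$,
$$d_w(x,y)\le\sum_i d(x_{i-1},x_i)=\int_0^{d(x,y)}\sum_i f_i'(t)\,dt.$$
It suffices to show that, at an interior time $t$ where all the derivatives exist, at most $2n$ of them are nonzero.

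Suppose instead that $f_i'(t)\ne0$ for all $i$ in a set $J$ of size $2n+1$. Put $u=\gamma(t)$. Then $\pi_iv\ne\pi_iu$ for all $i\in J$ and all $v\ne u$ on $\gamma$ close to $u$.

Say that a halfspace of $Y$ has *type $i$* if it contains $x_i$ but not $x_{i-1}$. By convexity, it then contains $x_j$ exactly when $j\ge i$. Put $M=(n+1)2^{2n+1}$.

*Claim.* Suppose $\pi_iv\ne\pi_iu$. If $l\le M$ and $u_1,\dots,u_l$ are close enough to $u$, then the wall of some halfspace of type $i$ separates $v$ from $\{u,u_1,\dots,u_l\}$.

To prove this, put $z_0=u$ and $z_s=\mu(v,z_{s-1},u_s)$. Since $\mu(v,u,u)=u$, continuity shows that $z_l$ is close to $u$. So $\pi_iz_l\ne\pi_iv$. By the majority rule, a wall separating these two points separates $x_{i-1}$ from $x_i$, and separates $z_l$ from $v$. Also, a wall separating $z_s$ from $v$ separates both $z_{s-1}$ and $u_s$ from $v$. Descending induction on $s$ proves the claim.

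Now choose $v_1,\dots,v_M$ on $\gamma$, each sufficiently close to $u$ in terms of the previous ones. The claim gives halfspaces $H_{i,s}$ of type $i$, for $i\in J$ and $s\le M$, whose walls separate $v_s$ from $\{u,v_{s+1},\dots,v_M\}$.

By the pigeonhole principle, the set $\{i\in J:u\in H_{i,s}\}$ is the same for $n+1$ values $s_0<\dots<s_n$. Either this set or its complement in $J$ contains indices $i_0<\dots<i_n$. In the first case put $H_a=H_{i_a,s_{n-a}}$. In the second case put $H_a=H_{i_a,s_a}$.

For $a<b$ we have
$$x\notin H_a\cup H_b,\qquad y\in H_a\cap H_b,\qquad x_{i_a}\in H_a\setminus H_b.$$
The set $H_b\setminus H_a$ contains $v_{s_{n-a}}$ in the first case and $v_{s_b}$ in the second. So we have $n+1$ pairwise crossing walls, contradicting the rank bound. ∎

**Proposition 5.** *Let $Y$ be as in Lemma 4. Then $\dim_{AN}Y\le n$ with a constant depending only on $n$ and $k$, and*
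$$\dim Y=\dim_{AN}Y=\operatorname{rank}Y.$$

*Proof.* Lemma 4, Proposition 3 and compactness give $\dim_{AN}Y\le n$ with constant $2nk^2C_n$. It remains to show that $\dim Y\ge\nu$, where $\nu=\operatorname{rank}Y$.

Take a subalgebra $\{0,1\}^\nu$. Let $o,e$ be opposite corners, and let $e_1,\dots,e_\nu$ be the neighbours of $o$. The median interval $[o,e]$ is a distributive lattice under
$$x\wedge y=\mu(o,x,y),\qquad x\vee y=\mu(e,x,y),$$
and $e_i\wedge e_j=o$ for $i\ne j$. Consider the continuous map
$$\prod_i[o,e_i]\to Y,\qquad(y_i)\mapsto y_1\vee\dots\vee y_\nu.$$
It is injective, because taking the meet with $e_i$ recovers $y_i$.

The image under $\mu(o,e_i,\cdot)$ of a geodesic from $o$ to $e_i$ is a nonconstant path in $[o,e_i]$. So each factor contains an arc, and $Y$ contains a topological $\nu$-cube. ∎

*Proof of Theorem C.* We use one property of geodesic coarse median spaces of rank at most $n$ [B1, Theorem 2.3 and §9]. Every cone of such a space is geodesic and carries a median algebra operation of rank at most $n$ that is $k$-Lipschitz in each variable. Here $k$ is the coarse Lipschitz constant of the original median, so it is the same for all cones.

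Proposition 5 gives the equalities for each cone. Applied with $\nu=\max_Y\operatorname{rank}Y$, it also shows that all cones have $\dim_{AN}\le\nu$ with a common constant. Theorem A then gives $\operatorname{fdim}X=\nu$.

The Cayley graph of the mapping class group is coarse median of rank at most $\xi=3g-3+p$ [B1, Theorem 2.5]. The Dehn twists about a pants decomposition generate an undistorted copy of $\mathbb Z^\xi$ [FLM]. So every cone contains a bi-Lipschitz copy of $\mathbb R^\xi$, and its dimension is exactly $\xi$. ∎

## 6. Proof of Theorem D

We follow the local-to-global method of Buyalo and Lebedeva [BL], using cones in place of self-similarity. All balls are closed.

**Step 1: a decomposition.** For large $r$, take a maximal set $Z\subseteq X$ with pairwise distances greater than $r$. By doubling, each point of $Z$ has at most $m=M^3$ other points of $Z$ within distance $4r$. So $Z$ splits into sets $Z_0,\dots,Z_m$, each with pairwise distances greater than $4r$.

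Let $X_j$ be the union of the $r$-balls centred in $Z_j$. The sets $X_j$ cover $X$, and the balls forming each $X_j$ are more than $2r$ apart. In particular $\operatorname{asdim}_{AN}X\le m$. By Theorem A, the maximum $n=\max_Y\dim Y$ exists, and it suffices to prove $\operatorname{asdim}_{AN}X\le n$.

**Step 2: colouring balls.** *For every $\varepsilon>0$ there is $\delta>0$ such that, for all large $r$, every ball of radius $r$ has an $(n,\delta r,\varepsilon r)$-colouring.*

Otherwise there are balls $B_i=B(x_i,r_i)$, with $r_i\to\infty$, that have no $(n,r_i/i,\varepsilon r_i)$-colouring. Let $K$ be the unit ball about the base point of $\lim_\omega(X,d/r_i,x_i)$. It is complete, and it is totally bounded by doubling. So it is compact, and $\dim K\le n$.

By Ostrand's characterization of dimension [E, §3.2], $K$ has a finite closed cover of mesh at most $\varepsilon/2$ that splits into $n+1$ families of pairwise disjoint sets. Hence $K$ has an $(n,4\eta,\varepsilon/2)$-colouring for some $0<\eta<\varepsilon/6$.

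For large $i$, choose an $\eta r_i$-dense subset $\{y_i^1,\dots,y_i^N\}$ of $B_i$, with $N$ independent of $i$. Let $y^a\in K$ be the limit points. Send each $x\in B_i$ to some $y^a$ with $d(x,y_i^a)\le\eta r_i$. For $\omega$-almost every $i$, this map from $(B_i,d/r_i)$ changes distances by at most $3\eta$. Transfer gives an $(n,\eta r_i,\varepsilon r_i)$-colouring of $B_i$. This is a contradiction once $1/i\le\eta$.

We may take $\delta\le1$. The conclusion of Step 2 then holds for each $X_j$, since its balls can be coloured independently.

**Step 3: unions.** *If $A\subseteq X$ has an $(n,s,R)$-colouring and $B\subseteq X$ has an $(n,R+2s,R')$-colouring, then $A\cup B$ has an $(n,s,R'+2R+2s)$-colouring.*

Use the second colouring on $B$ and the first on $A\setminus B$. Consider a monochromatic $s$-path. If it misses $B$, its endpoints are within $R$ of each other. Otherwise, its successive points in $B$ form a monochromatic $(R+2s)$-path. The ends of that path are within $R+s$ of the original endpoints. This proves the assertion.

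**Step 4: induction.** We prove by induction on $j$ that, for every $\varepsilon>0$, there is $\delta>0$ such that $X_0\cup\dots\cup X_j$ has an $(n,\delta r,\varepsilon r)$-colouring for all large $r$. The case $j=0$ is Step 2.

For the inductive step, give $X_0\cup\dots\cup X_{j-1}$ an $(n,\delta'r,\varepsilon r/3)$-colouring with $\delta'\le\varepsilon/3$. Give $X_j$ an $(n,\delta r,\delta'r/3)$-colouring with $\delta\le\delta'/3$. Step 3 combines them into the required colouring.

Taking $j=m$ and $\varepsilon=1$ gives $\operatorname{asdim}_{AN}X\le n$. ∎

## 7. Proof of Theorem E

The construction combines two known ideas. Logarithmic metrics have ultrametric cones (Gromov; see [Hi]). Small cancellation words can realize prescribed length functions on subgroups (Olshanskii [O]). We apply both to a central subgroup.

We need three results about a presentation $Q=F/\mathcal R$ satisfying $C'(1/12)$. Here $F$ is a finitely generated free group and $\mathcal R$ is the normal closure of a possibly infinite set of relators.

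- **(a)** Every nonempty reduced word in $\mathcal R$ contains more than three quarters of a cyclic conjugate of a relator or its inverse. This is Greendlinger's lemma [LyS, Theorem V.4.4].
- **(b)** Suppose no relator is a proper power or is conjugate to another relator or its inverse. Then the presentation complex is aspherical, so the relation module is free on the relators [LyS, CCH]. Taking coinvariants, $\mathcal R/[F,\mathcal R]$ is free abelian on the relators.
- **(c)** $\operatorname{asdim}_{AN}Q\le2$. Sledd [S] proves this for all finitely generated $C'(1/6)$ groups, finitely presented or not.

**A length function.** Let $A=\bigoplus_{i\ge1}\mathbb Z$, and define
$$\|a\|=\sum_i2^i|a_i|,\qquad\varphi(t)=(\ln(e+t))^2-1,\qquad\ell(a)=\varphi(\|a\|).$$
The function $\varphi$ is increasing and concave on $[0,\infty)$, and $\varphi(0)=0$. Hence $\ell$ is symmetric and subadditive. Also $\ell(a)\ge\varphi(2)>1$ for $a\ne0$. For every fixed $N$,
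$$\varphi(Nt)/\varphi(t)\to1\qquad(t\to\infty).\tag{4}$$

For $t\ge2$, the number of $a$ with $\|a\|\le t$ is at most $(t+1)^{\log_2t}\le2^{5\varphi(t)}$. Go through the nonzero elements of $A$ in order of nondecreasing norm. By this count, we can assign them distinct positive words $w_a(x,y)$ of lengths $L_a=\lceil5\ell(a)\rceil$.

**The group.** Let $F$ be free on $x_i,y_i,z_i$ for $1\le i\le24$. For $a\ne0$ put
$$R_a=z_1w_a(x_1,y_1)\,z_2w_a(x_2,y_2)\cdots z_{24}w_a(x_{24},y_{24}).$$
Then $|R_a|=24(L_a+1)$, so $\ell(a)\le|R_a|\le168\,\ell(a)$.

These words are positive, so they share no nonempty subword with the inverse of any of them. A subword of the cyclic word $R_a$ containing two $z$-letters determines both $a$ and its own position. So every piece of $R_a$ has length at most $2L_a+1<|R_a|/12$. The words $R_a$ are pairwise non-conjugate, and none is a proper power because $z_1$ occurs exactly once. Thus (a)–(c) apply.

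By (b), there is a surjective homomorphism $\theta:\mathcal R\to A$ that kills $[F,\mathcal R]$ and sends $R_a$ to $a$. Its kernel is normal in $F$. Put $G=F/\ker\theta$. This finitely generated group is a central extension
$$1\to A\to G\to Q\to1.$$
It contains $\mathbb Z^k$ for every $k$, so $\operatorname{asdim}G=\operatorname{asdim}_{AN}G=\infty$. Give $G$ and $Q$ the word metrics coming from the basis of $F$.

**The metric on $A$.** We claim that
$$\tfrac12\ell(a)\le|a|_G\le168\,\ell(a)\qquad(a\in A).\tag{5}$$
The word $R_a$ gives the upper bound. For the lower bound, we show by induction on length that $\ell(\theta(w))\le2|w|$ for every reduced word $w\in\mathcal R$.

If $w$ is nonempty, (a) provides a subword that is more than three quarters of a cyclic conjugate of some $R_a^{\pm1}$. Replace it by the inverse of its complement and reduce. The new word $w'\in\mathcal R$ satisfies
$$|w'|\le|w|-|R_a|/2,\qquad\theta(w)=\theta(w')\pm a.$$
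Hence $\ell(\theta(w))\le2|w'|+|R_a|\le2|w|$. This proves (5).

**Colouring finite subsets.** By (c), there is $C$ such that $Q$ has a $(2,r,Cr)$-colouring for all large $r$. Pull it back to a subset $E\subseteq G$ with at most $N$ points. Let $g_0,\dots,g_m$ be a monochromatic $r$-path in $E$. After deleting loops, we may assume $m<N$.

The image of each $g_i$ in $Q$ is within $Cr$ of the image of $g_0$. So there are $b_i\in A$, with $b_0=0$, such that $d(g_i,g_0b_i)\le Cr$. Then $|b_i-b_{i-1}|_G\le(2C+1)r$. By (5),
$$\ell(b_i-b_{i-1})\le s:=(4C+2)r.$$
The triangle inequality for $\|\cdot\|$ gives $\|b_m\|\le N\varphi^{-1}(s)$. By (4), we have $\ell(b_m)\le2s$ once $r$ exceeds a threshold depending only on $N$. Using (5) again,
$$d(g_0,g_m)\le\bigl(C+336(4C+2)\bigr)r.$$
The constant does not depend on $N$, so $\operatorname{fdim}G\le2$. Theorem A gives the assertion about cones. ∎
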